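\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The algebraic topology of multisections in all dimensions}
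\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moussard and Schirmer computed the twisted homology, torsion and intersection form of a multisected $4$--manifold from a diagram, for commutative coefficients and pages without closed components. We extend their theorem to all dimensions $d\geq4$, to the chain complex of the universal cover up to simple equivalence, and to all pages without sphere components. The last restriction cannot be removed. We then ask which nilpotent quotient of the diagram of a closed manifold determines its whole homotopy type. We prove that class $2^{d/2+O(\log^2d)}$ is enough, and that the exponent $d/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

The trisections of Gay and Kirby \cite{GK} describe a $4$--manifold by curves on a surface. From these curves, Feller, Klug, Schirmer and Zemke \cite{FKSZ} computed the homology and intersection form of a closed manifold. Florens and Moussard \cite{FM} obtained the twisted versions and the torsion, and Tanimoto \cite{Ta} treated the homology of manifolds with connected boundary. Moussard and Schirmer \cite{MS} generalized these results to the multisections of Islambouli and Naylor \cite{IN}, with or without boundary. They use commutative coefficients, and they leave open the case where the page has closed components. In higher dimensions, multisections were introduced by Ben Aribi, Courte, Golla and Moussard, who computed the integral homology of a closed manifold from a diagram \cite[Theorem~9.1]{BCGM}. See \cite{CMRZ} for the existence question and \cite{Di} for manifolds with boundary.

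Here we extend the theorem of Moussard and Schirmer to all dimensions, all coefficients, and all pages without spheres. When the page is a sphere, the diagram does not even determine the Betti numbers. We then go on from homology to homotopy. For a closed manifold, the chain complex only sees the first of a tower of nilpotent reductions of the diagram. We find the exponential growth rate of the nilpotency class needed to recover the homotopy type.
\medskip

We work in the PL category. A \emph{compression body} is a connected manifold $V$ obtained by attaching $1$--handles to the top of $\partial_-V\times I$, with the vertical boundary pinched, or to a ball if $\partial_-V=\emptyset$. The closure of the rest of its boundary is $\partial_+V$. Let $P$ be a convex polytope of dimension $m\geq2$. Faces are non-empty, and $P$ is a face.

\begin{definition}\label{def:multi}
Let $X$ be a compact connected oriented manifold of dimension $d=m+2$. A \emph{multisection of $X$ modelled on $P$} is a covering by compact connected submanifolds $X_f$ of dimension $d-\dim f$, indexed by the faces of $P$, such that:
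\begin{enumerate}
\item $X_f\cap X_g=X_h$, where $h$ is the smallest face containing $f$ and $g$,
\item the surface $\Sigma=X_P$ satisfies $\partial\Sigma=\Sigma\cap\partial X$,
\item for $f\neq P$, $X_f$ is a compression body with $\partial_-X_f=X_f\cap\partial X$ and $\partial_+X_f=\bigcup_{g\supsetneq f}X_g$,
\item for $f\subset g\neq P$, the inclusion $\partial_-X_g\subset\partial_-X_f$ is a homotopy equivalence.
\end{enumerate}
For a facet $i$, we write $C_i$ for the $3$--manifold $X_i$. The surface $\Sigma_\partial=\partial_-C_i$ is the \emph{page}. A \emph{diagram} is a tuple $(\Sigma;(c_i))$, where $c_i$ consists of the boundaries of the co-cores of the $1$--handles of $C_i$.
\end{definition}

The multisections of \cite{IN,MS} are modelled on polygons, and those of \cite{BCGM,Di} on simplices.

Set $\pi=\pi_1(X)$, $\Lambda=\Z[\pi]$, $\pi_f=\pi_1(X_f)$ and $\Lambda_f=\Z[\pi_f]$. The group $\pi_f$ is the quotient of $\pi_1(\Sigma)$ by the curves $c_i$ with $i\supset f$, and $\pi$ is the quotient by all the curves. Let $\Sigma'$ be $\Sigma$ if $\partial X\neq\emptyset$, and $\Sigma$ minus a small open disk if $X$ is closed. For $f\neq P$, set
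\[L_f=\bigcap_{i\supset f}\Lambda_f\,c_i\ \subset\ H_1(\Sigma';\Lambda_f).\]
Note that the coefficients vary with the face. Let $\Kk$ be the cellular chain complex over $\Lambda$ of $\Sigma'$ or, if $\partial\Sigma'\neq\emptyset$, of a bouquet of circles onto which $\Sigma'$ collapses.

\begin{theo}[Theorem~\ref{thm:homology}]
If the page has no sphere component, the $L_f$ are free, and the chain complex of the universal cover of $X$ is simply equivalent to a complex $\Cc$ given explicitly by the diagram, with
\[\Cc_k=\Kk_k\ \oplus\bigoplus_{f\neq P,\ \codim f=k-1}\Lambda\otimes_{\Lambda_f}L_f\]
and one more summand $\Lambda$ in degree $d$ if $X$ is closed. Any bases of the $L_f$ can be used for the torsion.
\end{theo}

The relative homology and torsion are given by the dual complex. The statement of \cite{MS} does not extend verbatim to closed pages: we give two diagrams with homologous curves whose manifolds have different Betti numbers.

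The intersection forms are governed by a cellular diagonal of $P$, which we write on the top cell as $\Delta(P)=\sum\Delta_{f,g}\,f\otimes g$.

\begin{theo}[Theorem~\ref{thm:form}]
Let $x$ and $y$ be cycles of $\Cc$ of degrees $k$ and $d-k$, with $0<k<d$. Up to a sign depending only on $d$ and $k$,
\[\langle x,y\rangle_X=\sum_{\dim f=d-k-1,\ \dim g=k-1}\Delta_{f,g}\,\langle x_f,y_g\rangle_{\Sigma'}.\]
For a simplex, the sum can be reduced to a single term.
\end{theo}

Now let $X$ be closed. Set $\Gamma=\pi_1(\Sigma',*)$ with $*\in\partial\Sigma'$, and let $\zeta\in\Gamma$ be the boundary loop. Let $N_i$ be the normal closure of $c_i$ in $\Gamma$, as in the group trisections of \cite{AGK}, and set $N=\prod_iN_i=\ker(\Gamma\to\pi)$. The \emph{reduction of class $\ell$} of the diagram is the group $\Gamma/\gamma_{\ell+1}N$ together with the images of $\zeta$ and of the $N_i$, where $\gamma$ denotes the lower central series. Apart from its bases, $\Cc$ only depends on the reduction of class~$1$.

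Let $\nu(d)$ be the least $\ell\geq1$ with the following property: any two closed manifolds of dimension at most $d$, multisected on the same polytope and with isomorphic reductions of class $\ell$, are homotopy equivalent.

\begin{theo}[Theorems~\ref{thm:upper} and~\ref{thm:lower}]
There is a constant $C$ such that, for all $d\geq4$,
\[C^{-1}\,2^{d/2}\ \leq\ \nu(d)\ \leq\ 2^{d/2+C(\log d)^2}.\]
The lower bound already holds for simply connected manifolds multisected in the sense of \cite{BCGM}.
\end{theo}

Curtis's connectivity theorem \cite{Cu} alone would give an upper bound of order $2^d$. The exponent $d/2$ comes from the Adams vanishing line in one direction, and from Adams's $\mu$--family in the other. We do not know whether $\nu(d)=O(2^{d/2})$.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:homology} computes the homology and torsion, and Section~\ref{sec:form} the intersection forms. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two bounds on $\nu(d)$. Section~\ref{sec:examples} contains the examples with closed pages.

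\subsection*{Convention}
The faces of $P$ are oriented, the vertices positively and the facets as the boundary of $P$. The incidence numbers are written $[g:f]$.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Torsion and intersection forms}
An equivalence of finite based complexes over $\Lambda$ is \emph{simple} if its torsion vanishes in $\mathrm{Wh}(\pi)$. It then preserves the twisted homology and the Reidemeister torsion for all coefficients. We use that $\mathrm{Wh}$ vanishes on free products of free groups and orientable surface groups \cite{Wal}, and that Poincar\'e duality is a simple equivalence \cite[Theorem~2.1]{Wall}.

For $\Lambda$--modules $M$ and $M'$, the intersection form $H_k(X;M)\times H_{d-k}(X;M')\to(M\otimes M')_\pi$ is the cup product of the Poincar\'e duals, evaluated on $[X]$. The form on $\Sigma'$ is defined in the same way. Taking $M=M'=\Lambda$ gives the equivariant form.

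\subsection{The lower central series}
A simplicial group, or simplicial abelian group, is called \emph{free} if it is free in each degree. A tower of groups is \emph{pro-trivial} if each term receives the zero map from a later one.

\begin{enumerate}
\item[(A)] \cite{DP} A functor applied degreewise to free simplicial abelian groups preserves weak equivalences, and surjections with $n$--connected kernel. If $V$ is free abelian and connected, then $\Sym^jV$ is $(j-1)$--connected.
\item[(B)] For a free simplicial group $G$, the space $B(G_\ab)$ is the reduced free abelian group on $BG$, and $\gamma_jG/\gamma_{j+1}G=\Lie^j(G_\ab)$. So $G/\gamma_jG$ and $\gamma_jG$ are homotopy invariants of $G$, by (A). If $G$ is $n$--connected, $n\geq0$, then $\gamma_jG$ is $(n+\lceil\log_2j\rceil)$--connected \cite{Cu}.
\item[(C)] \cite{Wi,Sh} Let $G$ be a free group, $\lf$ the graded Lie ring of its lower central series, and $\hh=\lf_{\geq a}$. Then $\hh$ is a free Lie ring on homogeneous generators, and the graded Lie ring of $G/\gamma_j(\gamma_aG)$ is $\lf/\gamma_j\hh$.
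\item[(D)] \cite{BD} Let $Q$ be a finitely generated nilpotent group, $I$ its augmentation ideal and $M$ a finitely generated $Q$--module. By the Artin--Rees property, $H_i(Q;M)\to\{H_i(Q;M/I^uM)\}_u$ is a pro-isomorphism for all $i$. Equivalently, the towers $\{H_i(Q;I^uM)\}_u$ are pro-trivial.
\end{enumerate}

\subsection{Stable homotopy}
For a pointed connected space $\Psi$ with Kan loop group $G\Psi$, set $\Nil_b\Psi=B(G\Psi/\gamma_bG\Psi)$. This homotopy functor is reduced and preserves filtered colimits. Its linearization $\operatorname{hocolim}_j\Omega^j\Nil_b(S^j\wedge\Psi)$ is therefore $\Omega^\infty(\Sp_b\wedge\Psi)$ for a spectrum $\Sp_b$ \cite{Go}. The map $\Psi\to\Nil_b\Psi$ induces a map $\Sp\to\Sp_b$ from the sphere spectrum. Its fiber $T_b$ is $0$--connected for $b\geq2$, by (B).

\begin{enumerate}
\item[(E)] \cite{Six} Filter the free group spectrum of a finite spectrum $W$ by the terms of index $p^s$ of its mod $p$ lower central series. The resulting spectral sequence converges, and agrees from $E_2$ on with the Adams spectral sequence. These terms contain $\gamma_{p^s}$. Hence, if $\pi_0W$ is finite and $E_2$ vanishes in stem $0$ and filtration $\geq s$, then $\pi_0(T_b\wedge W)\to(\pi_0W)_{(p)}$ is zero for $b\geq p^s$.
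\item[(F)] \cite[Theorem~3.4.5]{Ra} Over the mod $p$ Steenrod algebra, $\mathrm{Ext}^{s,t}(\F_p,\F_p)=0$ for $0<t-s<(2p-2)s-3$.
\item[(G)] The mod $2$ Moore spectrum has a self-map $A$ of degree $8$ which is a $KO$--equivalence \cite{Ad} and has Adams filtration $4$, see \cite{BHHM}. There is an element $\mu\in\pi_{12}(S^3)$ of order $2$ which induces a non-zero map $\widetilde{KO}{}^3(S^3)\to\widetilde{KO}{}^3(S^{12})=\Z/2$, see \cite[Theorem~7.2]{To} and \cite{Ad}.
\end{enumerate}

\section{The twisted homology groups and torsion}\label{sec:homology}

We first orient the pieces so that, modulo $\partial X$,
\begin{equation}\label{eq:orient}
\partial[X_f]=\sum_g[g:f]\,[X_g].
\end{equation}
Give the top-dimensional pieces the orientation of $X$ and proceed by induction. For a face $h$ and each facet $g$ of $h$, let $\varepsilon_g=\pm1$ be the coefficient of $[X_h]$ in $\partial[X_g]$. The relation $\partial\partial=0$, or $\partial[X]=0$ if $h$ is an edge, says that $\sum\varepsilon_g\,g$ is a reduced cycle of the sphere $\partial h$. So it equals $\partial h$ for one orientation of $X_h$.

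In the next two lemmas, we assume $\partial X\neq\emptyset$. The first is the retraction argument of \cite{MS}.

\begin{lemma}\label{lem:cells}
The manifold $X$ is simple homotopy equivalent to a complex obtained from $\Sigma$ by adding one cell of dimension $\codim f+1$ for each $1$--handle of each $X_f$. Each piece corresponds to a subcomplex, and the added $2$--cells are attached along the $c_i$.
\end{lemma}
\begin{proof}
Turning the handles upside down shows that $X_f$ collapses onto the union of $\partial_+X_f$ and the co-cores. Use this inductively, by increasing dimension of the pieces.
\end{proof}

Let $D_f=H_{\codim f+1}(X_f,\partial_+X_f;\Lambda_f)$ be the free module on the co-cores. For a right $\Lambda_f$--module $M$, duality and restriction give a map
\[\rho_f:\ M\otimes_{\Lambda_f}D_f\cong H^1(X_f,\partial_-X_f;M)\longrightarrow H^1(\Sigma,\partial\Sigma;M)\cong H_1(\Sigma;M).\]
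By \eqref{eq:orient} and the boundary formula for cap products, the component $\partial_{f,g}:M\otimes D_f\to M\otimes D_g$ of the cellular differential is dual to $[g:f]$ times the restriction, up to a sign depending only on dimensions. We fix the signs of the $\rho_f$ so that $\rho_i$ sends a disk to its boundary and
\begin{equation}\label{eq:rho}
\rho_g\circ\partial_{f,g}=[g:f]\,\rho_f.
\end{equation}

\begin{lemma}\label{lem:local}
If $H^0(\partial_-X_f,\partial\Sigma;M)=0$, then $\rho_f$ is injective, with image $\bigcap_{i\supset f}\operatorname{Im}\rho_i$.
\end{lemma}
\begin{proof}
All coefficients are in $M$. Let $g\neq P$ be a face containing $f$. By the hypothesis and Definition~\ref{def:multi}(4), the sequence of the triple gives
\[H^1(X_g,\partial_-X_g)=\ker\big(H^1(X_g,\partial\Sigma)\to H^1(\partial_-X_g,\partial\Sigma)\big).\]
By Lemma~\ref{lem:cells}, $H^1(X_g,\partial\Sigma)$ injects into $H^1(\Sigma,\partial\Sigma)$, and a class extends over $X_g$ if and only if it extends over each $C_i$ with $i\supset g$. This proves injectivity.

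Now take $u\in H^1(\Sigma,\partial\Sigma)$ which comes from $H^1(C_i,\partial_-C_i)$ for all $i\supset f$. It extends over $X_f$. By uniqueness of the extension over $C_i$, the extended class vanishes on $(\partial_-C_i,\partial\Sigma)$, hence on $(\partial_-X_f,\partial\Sigma)$. So $u$ comes from $H^1(X_f,\partial_-X_f)$. The other inclusion is clear.
\end{proof}

Represent each curve of the diagram by a cellular loop, so that it defines a cycle of $\Kk_1$.

\begin{theorem}\label{thm:homology}
Assume that the page has no sphere component. Then $L_f$ is a finitely generated free $\Lambda_f$--module, and $c_i$ is a basis of $L_i$. For $f\subset g\neq P$, we have inclusions $L_f\subset\Lambda_f\otimes_{\Lambda_g}L_g\subset H_1(\Sigma';\Lambda_f)$. Write $x|_g$ for $x\in L_f$ viewed in $\Lambda_f\otimes L_g$. For any bases of the $L_f$, the chain complex of the universal cover of $X$ is simply equivalent to $\Cc$, with the differential extending that of $\Kk$ as follows.
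\begin{itemize}
\item A curve of $c_i$ is sent to its cycle in $\Kk_1$.
\item If $\codim f=2$ and $x\in L_f$, then $\partial x=\sum_i[i:f]\,x|_i-D(x)$. Here $D(x)$ is the image in $\Kk_2$ of the unique $2$--chain over $\Lambda_f$ with the same boundary as $\sum_i[i:f]\,x|_i$. It vanishes if $\partial\Sigma'\neq\emptyset$.
\item If $\codim f\geq3$ and $x\in L_f$, then $\partial x=\sum_g[g:f]\,x|_g$.
\item If $X$ is closed, the generator in degree $d$ is sent to the element whose component at each vertex is $[\partial\Sigma']$.
\end{itemize}
The chain complex of $(X,\partial X)$ over $\Lambda$ is simply equivalent to the dual complex $\Cc^{d-*}$.
\end{theorem}
\begin{proof}
Suppose first that $\partial X\neq\emptyset$. Up to homotopy, $X_f$ is the page with $1$--cells attached. So $\pi_f$ is the free product of a free group and the fundamental groups of the closed components of the page. The latter are infinite, so they fix no non-zero element of $\Lambda_f$. Thus $H^0(\Sigma_\partial,\partial\Sigma;\Lambda_f)=0$.

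Apply Lemma~\ref{lem:local} with $M=\Lambda_f$ to all the proper faces containing $f$. It shows that $\rho_f$ identifies $D_f$ with $L_f$, and gives the stated inclusions. Hence the modules of $\Cc$ are the cellular chain modules of Lemma~\ref{lem:cells}.

The boundary of a cell of $X_f$ can be computed in $X_f$, over $\Lambda_f$. It is given by \eqref{eq:rho}, except for its component on $\Sigma$, which only exists if $\codim f\leq2$. For a facet, this component is the attaching curve. For $\codim f=2$, it is determined by $\partial\partial=0$, because $H_2(\Sigma;\Lambda_f)=0$: either $\Sigma$ has boundary or $\pi_f$ is infinite. Since $\mathrm{Wh}(\pi_f)=0$, changing the basis of $L_f$ does not affect the torsion.

If $X$ is closed, remove an open regular neighborhood of a point of $\Sigma$. The resulting manifold $X'$ is multisected by pieces $X_f'$, with central surface $\Sigma'$ and page a disk, so the above applies to it. We recover $X$ by attaching a $d$--cell along $\partial X'$. At a vertex $v$, the boundary of this cell is $[\partial_-X'_v]$, which is dual to the coboundary of $1\in H^0(\partial_-X'_v)$. This restricts on $\Sigma'$ to the coboundary of $1\in H^0(\partial\Sigma')$, which is dual to $[\partial\Sigma']$. The sign is independent of $v$.

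The last assertion is Poincar\'e duality.
\end{proof}

Lemma~\ref{lem:local} also tells when one ring of coefficients can be used for all faces. For polygons, this gives back the absolute and closed complexes of \cite{MS}.

\begin{corollary}\label{cor:MS}
Under the same hypothesis, let $\varphi:\Lambda\to R$ be a ring homomorphism with $H^0(\Sigma_\partial,\partial\Sigma;R)=0$, as is automatic if the page has no closed component. Then $R\otimes L_f=\bigcap_{i\supset f}L_i^\varphi$, where $L_i^\varphi\subset H_1(\Sigma';R)$ is generated by $c_i$.
\end{corollary}

\section{Intersection forms}\label{sec:form}

We keep the hypothesis of Theorem~\ref{thm:homology}. In place of the isotopies of \cite{FM,MS}, we use cup products in a double complex. This is close to the \v Cech point of view of \cite{LC}.

A \emph{diagonal} of $P$ is a chain map $\Delta:C_*(P)\to C_*(P)\otimes C_*(P)$ with $\Delta(v)=v\otimes v$ for vertices and $\Delta(f)\in C_*(f)\otimes C_*(f)$ for all faces. Diagonals exist by the acyclic carrier theorem. For a cycle $x$ of $M\otimes\Cc$, let $x_f\in H_1(\Sigma';M)$ be the image of its component at $f$. In degree~$1$, let $x_P$ be the class of $x$ itself.

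\begin{theorem}\label{thm:form}
Let $x\in M\otimes\Cc_k$ and $y\in M'\otimes\Cc_{d-k}$ be cycles, with $0<k<d$. Up to a sign depending only on $d$ and $k$,
\[\langle x,y\rangle_X=\sum_{\dim f=d-k-1,\ \dim g=k-1}\Delta_{f,g}\,\langle x_f,y_g\rangle_{\Sigma'}.\]
\end{theorem}
\begin{proof}
Replacing $X$ by $X'$ if it is closed, we may assume $\partial X\neq\emptyset$. Below, $\pm$ denotes signs depending only on dimensions, and $\partial_-X_P=\partial\Sigma$. Triangulate $X$ compatibly with the pieces, and consider the subcomplexes
\[Y=\bigcup_fX_f\times f,\qquad Y_\partial=\bigcup_f\partial_-X_f\times f\]
of $X\times P$. The fibers of the projection $q:(Y,Y_\partial)\to(X,\partial X)$ are faces of $P$, so $q$ is a homotopy equivalence. By \eqref{eq:orient}, $[X]$ lifts to a relative cycle $\xi=\sum_h\pm[X_h]\times h$. A relative $j$--cochain on $Y$ is a family of cochains $u_f\in C^{j-\dim f}(X_f,\partial_-X_f)$. We compute products using the Alexander--Whitney diagonal on $X$ and $\Delta$ on $P$. Composing $\Delta$ with the augmentation on one factor gives the identity, so
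\begin{equation}\label{eq:cap}
q_*(u\cap\xi)=\sum_h\pm\,u_h\cap[X_h].
\end{equation}

Let $u$ be a cocycle of degree $j=d-k$ representing the dual of $x$. For $f\neq P$, the cohomology of $(X_f,\partial_-X_f)$ is concentrated in degree $1$. Subtracting coboundaries, by increasing $\dim f$, we can thus arrange that $u_f=0$ for $\dim f<j-1$. The $u_f$ with $\dim f=j-1$ are then $1$--cocycles. By \eqref{eq:cap}, their classes are dual, up to sign, to the components of a cycle $x+\partial z$.

If $j\geq2$, represent the components of $z$ at the faces $e$ of dimension $j-2$ by $1$--cocycles on $(X_e,\partial_-X_e)$, and correct $u$ by the coboundary of this family. The components with $\dim f<j-1$ remain zero. By \eqref{eq:rho}, $u_f|_\Sigma$ is now dual to $\pm x_f$ for $\dim f=j-1$.

Choose $u'$ in the same way for $y$, so that $u'_g=0$ for $\dim g<k-1$. The value of $u\cup u'$ on $[X_h]\times h$ only involves $u_f$ and $u'_g$ with $\dim f+\dim g=\dim h$. As $(j-1)+(k-1)=m$, it vanishes unless $h=P$. For $h=P$ it equals $\pm\sum\Delta_{f,g}\,(u_f\cup u'_g)[\Sigma]$.
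\end{proof}

\begin{remark}
For a polygon with consecutive edges $e_1,\dots,e_n$ starting at a vertex $v$, one can take $\Delta(P)=v\otimes P+P\otimes v+\sum_{i<j}e_i\otimes e_j$. This gives the sum $\sum_{i<j}\langle x_i,y_j\rangle$ of \cite{MS}. For the simplex $[0,\dots,m]$, the Alexander--Whitney diagonal gives
\[\langle x,y\rangle_X=\pm\langle x_{[0,\dots,d-k-1]},\,y_{[d-k-1,\dots,m]}\rangle_{\Sigma'}.\]
The pairing between absolute and relative homology is the evaluation of $\Cc^{d-*}$ on $\Cc$.
\end{remark}

\section{The homotopy type of closed manifolds}\label{sec:upper}

In this section $X$ is closed. We first pass from the diagram to a simplicial group.

\begin{lemma}\label{lem:model}
There is a free simplicial group $G$ with $BG\simeq X$ such that, setting $\widetilde G=\ker(G\to\pi)$, the reduction of class $\ell$ determines $G/\gamma_{\ell+1}\widetilde G$ up to isomorphism.
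\end{lemma}
\begin{proof}
Write $X=X'\cup O$, where $O$ is the removed ball. The spaces $X_f'$, $X_f\cap O$ and $X'_f\cap O$ cover $X$, contain $*$, and form a family closed under intersection. So $X$ is their pointed homotopy colimit. They are aspherical, with free fundamental groups: $\Gamma/\prod_{i\supset f}N_i$ for $X_f'$, $\Z$ for the circle $\partial\Sigma'$, and the trivial group otherwise.

Let $G_q$ be the free product of the $\pi_1(U_0)$ over all chains $U_0\subseteq\dots\subseteq U_q$ in this family. Since $B$ takes free products to wedges, $BG\simeq X$. In each free factor $\pi_1(X'_f)$, the image of $\gamma_{\ell+1}N$ lies in $\gamma_{\ell+1}\widetilde G$. So we may divide these factors by $\gamma_{\ell+1}N$ before forming $G/\gamma_{\ell+1}\widetilde G$. The resulting diagram of groups only depends on the reduction.
\end{proof}

We shall climb a Postnikov tower of $X$ by blocks lying in the stable range. The next lemma treats one block. Given a pointed map $Y\to B=BQ$ with connected fibers, represent it by a surjection $G_Y\to Q$ with $G_Y$ free, and let $H$ be the kernel. Set $\Nil_b(Y/B)=B(G_Y/\gamma_bH)$. As $H$ is free, (B) shows that this is a homotopy functor of $Y$ over $B$, which applies $\Nil_b$ to the fiber.

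\begin{lemma}\label{lem:stable}
There is a constant $C_0\geq2$ with the following property. Suppose that the fiber of $Y\to B$ has homotopy only in degrees $k+1,\dots,k+r$, with $1\leq r\leq k$, and that $b\geq C_02^{r/2}$. Then $Y\to\Nil_b(Y/B)$ has a homotopy retraction over $B$.
\end{lemma}
\begin{proof}
We first show that $T_b\to\tau_{\leq r}\Sp$ is null, where $\tau$ denotes truncation. The spectrum $T_b$ is $0$--connected and the positive stems are finite. So it suffices to show that $W\to T_b\to\Sp$ is null for any finite $W$ with cells in dimensions $1,\dots,r$. This composite is an element of the finite group $\pi_0(W^\vee)$, where $W^\vee$ is the dual, and it comes from $\pi_0(T_b\wedge W^\vee)$.

If $2p-3>r$, the group $\pi_0(W^\vee)$ has no $p$--torsion. For the other primes, set $s=\lfloor\frac{r+3}{2p-2}\rfloor+1$. By (F) and induction on the cells, the Adams $E_2$--term of $W^\vee$ vanishes in stem $0$ and filtration $\geq s$. We have $p^s\leq2^{(r+5)/2}$ for $p=2$, and $p^s\leq(r+3)3^{(r+3)/4}$ for odd $p$. Both are at most $C_02^{r/2}$ for a suitable $C_0$, and (E) gives the claim.

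Hence $\Sp\to\tau_{\leq r}\Sp$ factors through $\Sp_b$. Let $\Psi$ be a pointed space with homotopy only in degrees $k+2,\dots,k+r+1$. We get natural maps
\[\Psi\to\Nil_b\Psi\to\Omega^\infty(\Sp_b\wedge\Psi)\to\tau_{\leq k+r+1}\Omega^\infty(\tau_{\leq r}\Sp\wedge\Psi),\]
whose composite is an equivalence by the Freudenthal theorem. So $\Psi\to\Nil_b\Psi$ has a natural retraction.

Let $Z\to B$ be a fibration with such a fiber $\Psi$ and with a section. Through the section, a cofibrant replacement of $Q$ acts by conjugation on $\ker(G_Z\to Q)$. The map $Z\to\Nil_b(Z/B)$ is the Borel construction of $\Psi\to\Nil_b\Psi$ for this pointed action. By naturality, it has a retraction over $B$.

Now take for $Z$ the fiberwise $(k+r+1)$--truncation of the homotopy pushout $B\cup_YB$. It has two sections, and $Y$ is the homotopy pullback $B\times_ZB$, again by the Freudenthal theorem. Apply $\Nil_b(-/B)$ to this square, and compose with the retraction for $Z$. Since $\Nil_b(B/B)\simeq B$, we obtain a map $\Nil_b(Y/B)\to B\times_ZB$ which restricts to an equivalence on $Y$.
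\end{proof}

Iterating this lemma leads to quotients $G/\gamma_b(\gamma_aG)$, which are not nilpotent. We now approximate them by nilpotent ones.

\begin{lemma}\label{lem:polynil}
Let $G$ be a connected free simplicial group, $a,b\geq2$, $H=\gamma_aG$ and $K=G/\gamma_bH$. If $n\geq0$ and $c\geq ab(n+2)$, then $\gamma_cK$ is $n$--connected.
\end{lemma}
\begin{proof}
By (A), (B) and (C), $K$ and $K/\gamma_cK$ are homotopy invariants of $G$. They commute with filtered colimits. So we may assume that $G$ is finitely generated in each degree.

Set $V=G_\ab$, $M=H_\ab$ and, in the notation of (C), $\mm=\hh/[\hh,\hh]$. The series $\gamma_wG$ induces a filtration $F_w$ on $\gamma_jH/\gamma_{j+1}H=\Lie^jM$. By (C), the associated graded group is $\Lie^j\mm$. Let $F'_w\subset F_w$ be spanned by the brackets of elements of $F_{u_1}M,\dots,F_{u_j}M$ with $\sum u_i\geq w$. The map $\Lie^j\mm\to\gr^{F'}$ is onto, and its composite with $\gr^{F'}\to\gr^F$ is bijective. So $\gr^{F'}\to\gr^F$ is injective, which forces $F'=F$.

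The group $\gamma_cK$ has a finite filtration with quotients $F_c\Lie^jM$, $1\leq j<b$. We show in three steps that these are $n$--connected.

\emph{Step 1: $\pi_q\mm_u=0$ for $q<u/a-1$.} Let $U$ be the enveloping algebra of $\lf/\hh$. Computing $\mm=H_1(\hh)$ from the length one resolution of $\Z$ over the tensor algebra of $V$ gives exact sequences
\[0\to\mm_u\to U_{u-1}\otimes V\to U_u\to0.\]
By the Poincar\'e--Birkhoff--Witt theorem, $U_u$ is filtered by the weight $u$ summands of the $\Sym^j(\lf/\hh)$, and these vanish unless $j\geq u/a$. By (A), $U_u$ has no homotopy below degree $u/a$. The same holds for $U_{u-1}\otimes V$, since $V$ is connected. The claim follows.

\emph{Step 2: $\pi_qF_uM=0$ for $q<u/a-1$.} By Step 1, $\pi_qF_{u'}M\to\pi_qF_uM$ is onto for all $u'\geq u$. So it suffices to see that the towers $\{\pi_qF_uM\}_u$ are pro-trivial. Set $Q=G/H$, so that $F_uM=I^{u-a}M$. Applying (D) in each simplicial degree shows that the homotopy groups of $\Z\otimes^{\mathbb L}_{\Z Q}F_uM$ form pro-trivial towers. These groups are the abutment of a spectral sequence with $E^2_{s,t}=H_s(BQ;\pi_tF_uM)$ \cite[II.6]{Qu}. As $Q$ is connected, $E^2_{0,t}=\pi_tF_uM$. The differentials reaching this term come from smaller $t$, so we conclude by induction on $t$.

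\emph{Step 3.} For $w\geq c$ and $j<b$, the group $F_w/F_{w+1}=(\Lie^j\mm)_w$ is a summand of the kernel of $\Lie^j\mm\to\Lie^j(\mm/\mm_{\geq c/b})$. It is $n$--connected by Step 1 and (A). Hence $\pi_qF_{jc}\to\pi_qF_c$ is onto for $q\leq n$. The kernel of $\Lie^jM\to\Lie^j(M/F_cM)$ is $n$--connected by Step 2 and (A). Since $F=F'$, this kernel lies between $F_{jc}$ and $F_c$. Thus $\pi_qF_c=0$ for $q\leq n$.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $\nu(d)\leq2^{d/2+O(\log^2d)}$.
\end{theorem}
\begin{proof}
Take $G$ as in Lemma~\ref{lem:model} and set $B_c=B(G/\gamma_c\widetilde G)$. Let $X\to E_k\to B_2$ be the fiberwise $k$--truncation of $X\to B_2$. Say that $(k,a)$ is \emph{good} if there is a map $B_a\to E_k$ which commutes up to homotopy with the maps from $X$ and with the maps to $B_2$. The fiber of $X\to B_2$ is $2$--connected by (B), so $(2,2)$ is good.

Suppose that $(k,a)$ is good and $1\leq r\leq k$. Set $b=\lceil C_02^{r/2}\rceil$ and $c=ab(k+r+2)$. We claim that $(k+r,c)$ is good. The homotopy pullback $Y=B_a\times_{E_k}E_{k+r}$ receives a map from $X$ over $B_a$. With $H=\gamma_a\widetilde G$, Lemma~\ref{lem:stable} extends it to a map
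\[B(G/\gamma_bH)=\Nil_b(X/B_a)\to\Nil_b(Y/B_a)\to Y\]
over $B_a$. By Lemma~\ref{lem:polynil} applied to $\widetilde G$, the fiber of
\[B(G/\gamma_bH)\to B\big(G/(\gamma_bH\cdot\gamma_c\widetilde G)\big)\]
is $(k+r+1)$--connected. The fiber of $Y\to B_a$ has no homotopy above degree $k+r$. By obstruction theory, our map to $Y$ therefore factors, over $B_a$, through the space on the right. That space receives a map from $B_c$, which proves the claim.

Take $r=\min(k,d-k)$ at each step. We reach $k=d$ in at most $\log_2d$ steps, and the values of $r$ add up to $d-2$. So $(d,c)$ is good for some $c\leq2^{d/2}(C_1d)^{\log_2d}$ depending only on $d$, where $C_1$ is a constant.

Now let $\widehat X$ be a closed multisected manifold whose reduction of class $c-1$ is isomorphic to that of $X$. Lemma~\ref{lem:model} gives an isomorphism $\theta$ of the groups $G/\gamma_c\widetilde G$, hence a map
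\[\widehat X\to B_c(\widehat X)\cong B_c(X)\to E_d.\]
The fiber of $X\to E_d$ is $d$--connected, so this map lifts to $h:\widehat X\to X$. The composite of $h$ with $X\to B_2(X)$ is homotopic to $\widehat X\to B_2(\widehat X)\cong B_2(X)$. In particular $h$ is an isomorphism on $\pi_1$.

By (B), the universal cover of $B_2(X)$ is the reduced free abelian group on the universal cover of $X$, and likewise for $\widehat X$. The isomorphism induced by $\theta$ between these two groups is additive. By adjunction, it is homotopic to the map induced by the lift of $h$. So $h$ is a homology isomorphism on universal covers, hence a homotopy equivalence.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

We twist Moussard's diagram of $S^2\times S^m$ \cite{Mo} by a Brunnian braid. The relation between Brunnian words or braids and $\pi_*(S^2)$ is due to Wu \cite{Wu} and to Berrick, Cohen, Wong and Wu \cite{BCWW}; see also \cite{EM}.

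Fix $m\geq4$ and set $p=m-1$. Let $\Phi=\langle x_1,\dots,x_p\mid x_1\cdots x_p\rangle$. An element of $\Phi$ is \emph{Brunnian} if it dies when any one $x_j$ is killed. The group $\Phi$ is the term of degree $p-1$ of Milnor's free simplicial group $F[S^1]\simeq\Omega S^2$, and the faces are the quotients by the $x_j$ \cite{Wu}. So a Brunnian element $w$ is a Moore cycle, and defines a class $[w]\in\pi_p(S^2)$.

\begin{lemma}\label{lem:deep}
There is $k_0$ such that, for $k>k_0$, $p=8k+12$ and $c=16^{k-k_0}$, some Brunnian $w\in\gamma_c\Phi$ has $[w]\neq0$.
\end{lemma}
\begin{proof}
Let $M^n=S^{n-1}\cup_2e^n$. We use (G). Extend $\mu$ to $\bar\mu:M^{13}\to S^3$. By the Freudenthal theorem, $A$ desuspends to $M^{n+8}\to M^n$ for $n\geq13$. Consider
\[S^{8k+12}\subset M^{8k+13}\xrightarrow{A^k}M^{13}\xrightarrow{\bar\mu}S^3\xrightarrow{\eta}S^2.\]
We have $\widetilde{KO}{}^3(M^{8j+13})=\Z/4$, and the generators are the elements which are non-zero on the bottom cell. The map $\bar\mu$ defines a generator and $A$ preserves generators, so the composite to $S^3$ is essential. The Hopf map $\eta$ is injective on homotopy, so the whole composite is essential.

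Call a map $Y\to Y'$ \emph{chain-null} if it becomes null in the reduced free abelian group on $Y'$. By (B), it is then represented by a homomorphism of loop groups $GY\to\gamma_2GY'$. This sends $\gamma_j$ into $\gamma_{2j}$. So a composite of $s$ chain-null maps is represented by a homomorphism into $\gamma_{2^s}$.

The $H\Z$--based Adams resolution of the Moore spectrum is a mod $2$ Adams resolution, because its smash product with $H\Z$ is $H\F_2$. Hence $A$ is stably a composite of four chain-null maps. By compactness, the intermediate spectra can be taken finite. The factorization and the null-homotopies then desuspend for $n$ large. So, for a fixed $k_0$, the composite above contains $4(k-k_0)$ chain-null maps, and it comes from $\pi_{p-1}(\gamma_cF[S^1])$. Let $w$ be a Moore cycle representing it there.
\end{proof}

Let $S$ be the complement in $S^2$ of the interiors of disjoint disks $O_0,\dots,O_m$, with boundaries $\partial_j$. For $J\subsetneq\{0,\dots,m\}$, set $S_J=S\cup\bigcup_{j\in J}O_j$. Let $\Sigma=S^+\cup S^-$ be the double of $S$. Define a handlebody $C_j$ by compressing $\Sigma$ along $\partial_j$ and filling the resulting double of $S_j$ with $S_j\times I$.

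Fix $k$, and choose disjoint arcs $\alpha_i$ from $\partial_k$ to the other $\partial_i$, with doubles $t_i$. For $j\neq k$, $C_j$ is defined by $\partial_j$ and the $t_i$ with $i\neq j$. So every proper subfamily of $(C_j)$ is a connected sum of genus one diagrams of spheres and of products of a circle with a sphere. By \cite[Theorem~3.2]{BCGM}, any family of handlebodies with this property defines a closed PL manifold of dimension $m+2$, multisected on a simplex. Call $X^1$ the manifold defined by $(C_j)$.

Identify $\Phi$ with $\pi_1(S_{0,m},y)$, where $y\in\partial_m$. Let $w\in\gamma_c\Phi$ be Brunnian, $c\geq2$. Lift it to the commutator subgroup of $\Phi\times\Z$, the fundamental group of the unit tangent bundle. Pushing $O_m$ along this lift gives $\beta_0\in\gamma_c\Mod(S_0)$, where mapping classes fix the boundary. It becomes trivial when any boundary component is capped off.

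For $k\neq0$, view $S$ as $S_0$ with a pair of pants containing $\partial_0$ and $\partial_k$ attached. Extend $\beta_0$ by the identity to $\beta_k\in\gamma_c\Mod(S)$, and let it act on $S^+\subset\Sigma$. Capping off $\partial_0$ turns $\beta_k$ into $\beta_0$, and capping off $\partial_j$ with $j\neq0,k$ makes it trivial. So $\beta_kC_0$ is independent of $k$, and $\beta_kC_j=C_j$ for $j\neq0,k$. Thus each proper subfamily of
\[(\beta_1C_0,C_1,\dots,C_m)\]
is homeomorphic to the corresponding subfamily of $(C_j)$. Call $X^w$ the resulting manifold.

\begin{proposition}\label{prop:twist}
The manifolds $X^1$ and $X^w$ are simply connected and have the same reduction of class $c-1$. If $[w]\neq0$, they are not homotopy equivalent.
\end{proposition}
\begin{proof}
\emph{The reductions.} Puncture $\Sigma$ in $S^-$. The group $\Gamma$ is generated by the $t_i$ and the loops $a_i=\alpha_i\partial_i\alpha_i^{-1}$ in $S^+$. A class $\theta\in\Mod(S)$ sends $\alpha_i$ to $\lambda_i\alpha_i$, with $\lambda_i\in\pi_1(S)$. It acts on $\Gamma$ by $a_i\mapsto\lambda_ia_i\lambda_i^{-1}$ and $t_i\mapsto\lambda_it_i$. It follows that $N=\Gamma$ for both diagrams.

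If all $\lambda_i(\theta)$ lie in $\gamma_j$, then $\theta$ acts trivially on $\pi_1(S)/\gamma_{j+1}$. Every $\theta'$ acts trivially on $\gamma_j/\gamma_{j+1}$. The relation $\lambda_i(\theta\theta')=\theta(\lambda_i(\theta'))\lambda_i(\theta)$ then gives $\lambda_i([\theta,\theta'])\in\gamma_{j+1}$. By induction, $\lambda_i(\beta_1)\in\gamma_c$. So $\beta_1$ acts trivially on $\Gamma/\gamma_c\Gamma$, and the reductions agree.

\emph{A generator of $H_2$.} In either manifold, let $X_J$ be the piece indexed by the intersection of the facets $j\in J$. It is aspherical. Define a map $\iota$ from $S^2$ by sending $S$ to $S^+$ and $O_j$ to a disk in $X_{\{j\}}$, so that $\iota(S_J)\subset X_J$.

Write $H_1(\Sigma)=R\oplus T$, where $R$ is spanned by the $\partial_j$ and $T\cong\{n\in\Z^{m+1}:\sum n_j=0\}$ by the doubles of arcs. Then $L_j=\Z\partial_j\oplus\{n\in T:n_j=0\}$ over $\Z$, and the complex of Corollary~\ref{cor:MS} splits accordingly in degrees $1$ to $d-1$. The first summand contributes to $H_2$ a copy of $\Z$, generated by $(\partial_0,\dots,\partial_m)=\pm[\iota]$. The second is the kernel of a surjection $\bigoplus_J\Z^{J^c}\to\bigoplus_J\Z$, with $J$ in degree $|J|+1$. The source is a sum of augmented complexes of simplices, and the target is the augmented complex of the boundary of an $m$--simplex. So the kernel has homology only in degree $m$. Hence $[\iota]$ generates $H_2\cong\Z$.

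For $X^1$, the fold map $\Sigma\to S$ extends to $C_j\to S_j$. By asphericity of the $S_J$, it extends further to a map $\varrho:X^1\to S^2$ with $\varrho(X_J)\subset S_J$, and $\varrho\iota\simeq\mathrm{id}$. If $h:X^w\to X^1$ were a homotopy equivalence, $\varrho h\iota$ would have degree $\pm1$. Then $\iota:S^2\to X^w$ would be injective on homotopy. It therefore suffices to prove that $\iota_*[w]=0$ in $X^w$.

\emph{A representative of $[w]$.} Let $\sigma$ be the simplex with vertices $0,\dots,m$ and faces $\sigma_J$. Define $\omega:\partial\sigma\to S^2$ to be $w$ on the edge $[0,m]$, and constant at $y$ on the faces not containing this edge. Extend it so that $\omega(\sigma_J)\subset S_J$. This is possible on triangles because $w$ is Brunnian, and on higher faces by asphericity.

Collapse the ball formed by the faces on which $\omega$ was declared constant. For $J'\subsetneq\{1,\dots,p\}$, the image of $\sigma_{J'\cup\{0,m\}}$ is a circle if $J'=\emptyset$ and is contractible otherwise. So $\omega$ is the map of homotopy colimits of classifying spaces induced by the morphism of diagrams
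\[(\Z,1,\dots,1)\longrightarrow\big(\pi_1S_{J'\cup\{0,m\}}\big)_{J'}\]
given by $w$. The target is the diagram of iterated faces of $F[S^1]_{p-1}$, so its homotopy colimit $S^2$ maps to $BF[S^1]$. The composite with $\omega$ is, up to sign, the class of the Moore cycle $w$. In particular $\omega$ is essential, and this is all we need: we may use $\omega$ in place of $[w]$.

\emph{A null-homotopy of $\iota\omega$.} In $C_j$, the double of a path in $S$ with both ends on $\partial S\setminus\partial_j$ is null-homotopic. Let $\alpha$ be a path from $y$ to another boundary component. Then $t=\alpha^+(\alpha^-)^{-1}\in\pi_1(C_m,y)$ does not depend on $\alpha$. Choosing $\alpha$ to end on $\partial_0$ shows that $t$ dies in $X_{\{j,m\}}$ for $0<j<m$. Now choose $\alpha$ to end on $\partial_1$. The loop $\beta_1(\alpha^+)(\alpha^-)^{-1}$ dies in $\beta_1C_0$, and $\beta_1(\alpha)\simeq w^{\pm1}\alpha$ in $S_{0,m}$. So $\iota(w)=t^{\mp1}$ in $X_{\{0,m\}}$.

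Define a homotopy from $\iota\omega$ to the constant map, sending $\sigma_J\times I$ into $X_J$, as follows. Move the vertex $m$ along $t$ or $t^{-1}$ and fix the other vertices. For the appropriate sign, the relations just proved allow us to extend over the edges. Asphericity allows us to extend over the higher faces.
\end{proof}

\begin{theorem}\label{thm:lower}
There is $C$ such that $\nu(d)\geq C^{-1}2^{d/2}$ for all $d\geq4$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:deep} and Proposition~\ref{prop:twist} give $\nu(8k+15)\geq16^{k-k_0}$, and $\nu$ is non-decreasing.
\end{proof}

\section{Sample calculations}\label{sec:examples}

\subsection*{Example 1: a torus page}
Let $\Sigma$ be closed of genus $3$, cut by two curves $a,a'$ into two-holed tori $T_1,T_2$. Choose curves $b_j,b_j^*\subset T_j$ meeting once. Let $e$ and $e'$ be band sums of $b_1^*$ and $b_2^*$ in the class $b_1^*+b_2^*$, each meeting each $b_j$ once, with $e$ disjoint from $a$ and $e'$ disjoint from $a'$. Consider the diagrams
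\[\big((a,b_1),(a',e'),(a,b_2),(a,e)\big)\quad\text{and}\quad\big((a,b_1),(a,e),(a,b_2),(a,e)\big).\]
The systems $(a,b_j)$ and $(a',b_j)$ define the same compression body. So any two consecutive systems consist, after handleslides, of a common curve and a pair of curves meeting once. They thus define $(T^2\times I)\#(S^1\times S^2)$, and both diagrams give multisected $4$--manifolds with page a torus. Corresponding curves are homologous.

At each vertex $v$, the module $L_v$ is generated by the common curve. Over $\Z$, the components of the differential in the $L_i$ force a $3$--cycle to have four equal coefficients. In the second diagram $D=0$, so $H_3(X)=\Z$.

In the first diagram, consider a vertex where the common curve is $a'$. The surface $T_j$ cut along $b_j$ is planar, and its boundary curves die in $\pi_v$. It therefore lifts to a chain over $\Lambda_v$, which expresses $a'$ in terms of $a$ and $b_j$. Hence $D=\pm T_j$ over $\Z$. The sum of the four terms $D$ is $\pm T_1\pm T_2\neq0$, so $H_3(X)=0$.

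Thus, for closed pages, the homology classes of the curves do not determine $H_*(X;\Z)$.

\subsection*{Example 2: a sphere page}
Take the genus one trisection of $S^1\times S^3$. For $k\in\Z$, choose a loop in the class $k$ which avoids $\Sigma$ and crosses each $C_i$ once. It meets each $4$--dimensional piece along an arc. This arc is boundary parallel, because the boundary of the piece carries its fundamental group and homotopic arcs in a $4$--manifold are isotopic. So the exterior $X$ of the loop is trisected with page $S^2$, and its diagram does not depend on $k$. However, $H_3(X)$ is the kernel of multiplication by $k$ on $\Z$. The hypothesis of Theorem~\ref{thm:homology} is therefore necessary.

\end{document}
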